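\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\Res{Res}

\begin{document}

\title{On residual finiteness and fields of definition\\
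of automorphism groups of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a smooth projective variety over $\bF_p(t)$, $p$ odd, whose
automorphism group is discrete but is not residually finite, not virtually
torsion-free, and not linear over any field. We also construct a smooth
projective variety over $\bQ$ with discrete automorphism group, such that no
finitely generated field suffices to define all its automorphisms. Both come
from a family of rational surfaces in which two fibres are isomorphic if and
only if their parameters generate the same field.
\end{abstract}

\section{Introduction and statement of the results}
\label{sec:int}

Brion proved in \cite{Brion} that every connected algebraic group in
characteristic $0$ is the connected automorphism group of a smooth projective
variety; see \cite{BS,Florence} for extensions to group schemes. He also
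pointed out how little was known about the group of components, and recalled
the problem of its finite generation. Lesieutre solved that problem in the
negative \cite{Lesieutre}. Counterexamples were then found among surfaces
\cite{DO,Oguiso}, rational varieties \cite{DOY}, and recently rational
surfaces \cite{DOYZ}.

One general structure theorem is available: the group of components acts on
the N\'eron--Severi group with finite kernel (see e.g.\ \cite[\S 4]{CS}).
So it is an extension of a group of integral matrices by a finite group. One
may then expect it to be linear, residually finite, and virtually
torsion-free, and to be defined over a finite extension of the ground field,
as the N\'eron--Severi group is. We shall see that each of these expectations
fails.

Let us fix some conventions. A \emph{variety} is a geometrically integral
separated scheme of finite type over a field $k$, with algebraic closure
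$\bar k$. For a projective variety $X$, we write $\Aut(X)$ for its
automorphism group scheme; this is locally of finite type, with Lie algebra
the space of vector fields \cite{MO}. We say that $X$ has \emph{discrete
automorphism group} if $H^0(X,T_X)=0$. Then $\Aut(X)$ is \'etale and equals
its group of components. Its \emph{splitting field} is the smallest extension
of $k$ in $\bar k$ over which all automorphisms of $X_{\bar k}$ are defined.
Projective spaces and bundles parametrize lines. Except in Proposition
\ref{prop:sharp}, we assume throughout that
\begin{center}
\emph{$k$ is an infinite, finitely generated field of characteristic
$\neq 2$.}
\end{center}

Our first result concerns the abstract group.

\begin{theorem}\label{thm:rf}
Let $p$ be an odd prime and $k=\bF_p(t)$. There exists a smooth projective
variety $X$ over $k$ with discrete automorphism group, such that:
\begin{enumerate}
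\item[{\rm (i)}] some element of order $p$ lies in every subgroup of finite
index of $\Aut(X)(k)$;
\item[{\rm (ii)}] $\Aut(X)(k)$ has no faithful finite-dimensional
representation over any field.
\end{enumerate}
In particular, for every extension $K$ of $k$, the group $\Aut(X)(K)$ is not
residually finite, not virtually torsion-free, and not linear.
\end{theorem}

The proof is given in Subsection \ref{subsec:rf}. Our second result concerns
the Galois action, and holds in characteristic $0$ as well.

\begin{theorem}\label{thm:field}
Let $m\geq 2$ be an integer invertible in $k$. There exists a smooth
projective rational variety $X$ over $k$, of dimension $6$ and with discrete
automorphism group, such that the splitting field of $\Aut(X)$ contains all
$m$-th roots of all elements of $k$.

When $k=\bQ$, the complex variety $X_{\bC}$ has no model over a finitely
generated subfield of $\bC$ over which all its automorphisms are defined.
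\end{theorem}

The next statement shows that no larger splitting fields occur in
characteristic $0$, up to a finite extension of the ground field. It also
shows that $\bF_p(t)$ cannot be replaced with a finite field in Theorem
\ref{thm:rf}.

\begin{proposition}\label{prop:sharp}
Let $X$ be a projective variety with discrete automorphism group over an
arbitrary field $k$. Then the splitting field of $\Aut(X)$ lies in an abelian
extension of finite exponent of a finite extension of $k$. If $k$ is finite,
then $\Aut(X)(\bar k)$ is residually finite.
\end{proposition}

These two results are proved in Subsection \ref{subsec:field}.

The examples of \cite{Lesieutre,DO} are obtained by cutting down a finitely
generated automorphism group through blow-ups. This cannot yield Theorem
\ref{thm:rf} or Theorem \ref{thm:field}: a finitely generated group of
automorphisms of a variety is defined over a finitely generated field, and is
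residually finite by a theorem of Bass and Lubotzky \cite{BL}. Our source of
automorphisms is the following family.

\begin{theorem}\label{thm:family}
For any $n\geq 1$, there exists a smooth projective morphism $\cS\to\bA^n$
over $k$ with a section $o$, whose fibres $S_t$ are iterated blow-ups of
$\bP^1\times\bP^1$, such that:
\begin{enumerate}
\item[{\rm (i)}] for any algebraically closed extension $\Omega$ of $k$ and
any $t,t'\in\Omega^n$,
\[ S_t\cong S_{t'} \text{ over } \Omega
\quad\Longleftrightarrow\quad k(t)=k(t'); \]
\item[{\rm (ii)}] every element of $\GL_n(k)$ lifts to an automorphism of
$\cS$ that preserves $o$;
\item[{\rm (iii)}] $H^0(S_0,T_{S_0})=0$, and the Kodaira--Spencer map
$T_0\bA^n\to H^1(S_0,T_{S_0})$ is injective.
\end{enumerate}
\end{theorem}

For instance, there is a non-isotrivial smooth family of rational surfaces
over $\bA^1_{\bQ}$ whose fibres at rational points are all isomorphic.

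Theorem \ref{thm:family} is proved in Section \ref{sec:family}. The
isomorphisms are Cremona equivalences of configurations of infinitely near
points, a subject that goes back to Coble (see \cite{DOrt}). Two ingredients
have precedents. Blanc \cite{Blanc} uses Cremona maps that fix pointwise a
curve containing their base points, and Bedford and Kim \cite{BK} use
triangular maps with poles of higher order. The main point here is that such
maps can be made to perform the field operations on the parameters of the
configuration, \emph{including division}. As a consequence, a discrete
automorphism group can induce all rational points of an algebraic group:

\begin{corollary}\label{cor:pgl}
For any $n\geq 2$, there exists a smooth projective rational variety $X$ with
discrete automorphism group which contains $\bP^{n-1}$, such that every
element of $\PGL_n(k)$ extends to an automorphism of $X$.
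\end{corollary}

This is proved in Subsection \ref{subsec:pgl}.

We do not know whether the group of components is always residually finite in
characteristic $0$. Our proof of Theorem \ref{thm:rf} uses the
Artin--Schreier covering of the additive group, and does not settle that
case.

\section{Proof of Theorem \ref{thm:family}}
\label{sec:family}

\subsection{Discs and their blow-ups}
\label{subsec:discs}

Let $V$ be a smooth affine variety and $A:=\cO(V)$. We work on
$\bP^1\times\bP^1\times V$, with coordinates $x,y$ on the first two factors.
For $q\in k$, put $\xi:=x-q$ and $O_q:=A[[\xi]]$. A \emph{vertical disc} at
$q$ is a coset
\[ D=f+\xi^mO_q\subset A((\xi)),\qquad m\in\bZ. \]
We say that $D$ has \emph{type} $(a,m)$ if $a\geq1$, $m>-a$, and
$f=\lambda\xi^{-a}+O(\xi^{1-a})$ with $\lambda\in A^*$.

In that case, $1/y=1/f(\xi)$ is a smooth formal branch through the section
$(q,\infty)\times V$. Blow up that section, then the section where the strict
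transform of the branch meets the exceptional divisor, and so on, $2a+m$ times
in all. The centres depend only on $1/f$ modulo $\xi^{2a+m}$, that is, only on
$D$. We call this the \emph{blow-up of $D$}.

Exchanging $x$ and $y$, we obtain \emph{horizontal discs}, whose blow-ups lie
over the points $(\infty,q)$. A \emph{configuration} $\cC$ is a finite set of
discs, each having a type, with at most one vertical and one horizontal disc
at any $q\in k$. Blowing them all up yields a smooth projective family of
surfaces $\Sigma(\cC)\to V$, with the section $o:=(\infty,\infty)$. This
construction commutes with base change.

A \emph{vertical move} is a birational map
$\sigma(x,y)=(x,\psi(x)y+\varphi(x))$, where $\psi\in k(x)$ and
$\varphi\in A\otimes k(x)$, such that the zeros and poles of $\psi$ and the
poles of $\varphi$ lie in $k$, and
\[ \psi=1+O(x^{-3}),\qquad \varphi=c\,x^{-1}+d\,x^{-2}+O(x^{-3})
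\qquad\text{at } x=\infty. \]
We call $(c,d)\in A^2$ the \emph{signal} of $\sigma$. Vertical moves form a
group, and signals add under composition. \emph{Horizontal moves} are defined
symmetrically.

The move $\sigma$ acts on vertical discs by $\sigma(D):=\psi D+\varphi$. Near
$x=\infty$, it is an automorphism which fixes that line pointwise. So it sends
the branch of a horizontal disc $D$ to another branch. If the latter defines a
disc of the same type, we denote that disc by $\sigma(D)$; then $\sigma$
sends the centres of the blow-up of $D$ to those of $\sigma(D)$. The next two
lemmas also hold with ``vertical'' and ``horizontal'' exchanged.

\begin{lemma}\label{lem:transport}
Let $\cC,\cC'$ be configurations, and $\sigma$ a vertical move that sends the
horizontal discs of $\cC$ onto those of $\cC'$. Assume that for every
$q\in k$, $\sigma$ sends the set formed by $O_q$ and the vertical disc of
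$\cC$ at $q$ (if any) onto the corresponding set for $\cC'$. Then $\sigma$
induces an isomorphism $\Sigma(\cC)\to\Sigma(\cC')$ over $V$ that preserves
$o$.
\end{lemma}

\begin{proof}
Near $x=\infty$, the map $\sigma$ is an automorphism which matches the centres
of the blow-ups. It is also an automorphism near any fibre of $x$ that carries
no disc of $\cC$. So we may work near a fibre $x=q$ carrying a disc
$D=f+\xi^mO_q$ of type $(a,m)$.

To any disc $\Delta=h+\xi^jO_q$, with $h$ a Laurent polynomial, attach the
$\bP^1$-bundle $P_\Delta$ over a neighbourhood of $q\times V$ with fibre
coordinate $(y-h)/\xi^j$. Then $\sigma$ induces an isomorphism
$P_\Delta\cong P_{\sigma(\Delta)}$. Consider the chain
\[ O_q\subset\xi^{-1}O_q\subset\cdots\subset\xi^{-a}O_q
\supset f+\xi^{1-a}O_q\supset\cdots\supset D, \]
which joins $O_q$ to $D$ through the smallest disc containing both. The fibre
$x=q$ of $\Sigma(\cC)$ is a reduced chain of $2a+m+1$ lines over $V$. They
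correspond to the discs $\Delta$ of the chain, and contracting all of them but
one gives $P_\Delta$. At the node between two consecutive lines, the two fibre
coordinates form a system of local coordinates relative to $V$. Thus
$\Sigma(\cC)$ is locally the closure of the graph in the fibre product of the
$P_\Delta$. This description depends only on the unordered pair $\{O_q,D\}$,
and is compatible with $\sigma$.
\end{proof}

The chain above is a geodesic in the usual tree of elementary transformations;
compare \cite{LPU}.

\begin{lemma}\label{lem:response}
Let $\tau$ be a horizontal move with signal $(c,d)$, and $D=f+\xi^mO_q$ a
vertical disc of type $(a,m)$ with leading coefficient $\lambda$.
\begin{enumerate}
\item[{\rm (i)}] If $c=0$ and $m\leq a$, then
$\tau(D)=D+ad\lambda^{-1}\xi^{a-1}$. In particular, $\tau(D)=D$ if $c=0$ and
$m<a$.
\item[{\rm (ii)}] If $a=3$ and $m\leq1$, then $\tau(D)=D-cf'/f$.
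\item[{\rm (iii)}] If $D=u\xi^{-1}+s/u+\xi O_q$ and $u+c\in A^*$, then
$\tau(D)$ is obtained by replacing $(u,s)$ with $(u+c,s+d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of the branch $y=f(\xi)$ is parametrized by
$(\xi+\varepsilon,f(\xi))$, where $\varepsilon=c/f+d/f^2+O(\xi^{3a})$. If
$\varepsilon=O(\xi^b)$ with $b\geq2$, then the substitution inverse to
$\xi\mapsto\xi+\varepsilon$ is $\xi\mapsto\xi-\varepsilon+O(\xi^{2b-1})$. So
the image has equation
\[ y=f-\varepsilon f'+O(\xi^{2b-a-2}). \]
In case (i), take $b=2a$. The error term is $O(\xi^{a})$, and
$-\varepsilon f'\equiv d\,(1/f)'\equiv ad\lambda^{-1}\xi^{a-1}$ modulo
$\xi^a$. In case (ii), take $b=3$. The error term is $O(\xi)$, and
$\varepsilon f'\equiv cf'/f$ modulo $\xi$. For (iii), the equation
$y=u\xi^{-1}+s/u+O(\xi)$ is equivalent to $\xi=uy^{-1}+sy^{-2}+O(y^{-3})$,
and $\tau$ adds $cy^{-1}+dy^{-2}+O(y^{-3})$ to $\xi$.
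\end{proof}

\subsection{Registers and modes}
\label{subsec:modes}

We shall store the parameters of the family in discs of type $(a,a)$. By Lemma
\ref{lem:response} (i), such a disc records a signal $(0,d)$, while discs with
$m<a$ ignore it. A suitable move exchanges a storing disc with $O_q$. The
stored parameter then appears in the signal of that move, and is shielded from
later signals.

Call \emph{multiplier} a function $\Psi\in k(z)$ such that
$\Psi=1+O(z^{-2})$ at infinity, and whose zeros and poles are simple and are
squares in $k$.

\begin{lemma}\label{lem:mult}
Let $P\in k$ be a square, and $E\subset k\setminus\{P\}$ a finite set. There
exists a multiplier $\Psi$ having a pole at $P$, at least one other pole, and
at least one zero, such that its zeros and poles other than $P$ lie outside
$E\cup\{0\}$. If $P\neq0$, we may require in addition either that $\Psi(0)=1$,
or that $\Psi(P')^2\neq1$ for a given $P'\in E\cup\{0\}$.
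\end{lemma}

\begin{proof}
Choose $e\in k$ with $e^2\notin E\cup\{0,P,-P\}$. The conic $b^2+b'^2=P+e^2$
is smooth and has a rational point, hence infinitely many. For all but finitely
many of them, the function
\[ \Psi(z):=\frac{(z-b^2)(z-b'^2)}{(z-P)(z-e^2)}
=1+\frac{b^2b'^2-Pe^2}{(z-P)(z-e^2)} \]
has the required zeros and poles, and satisfies $\Psi(P')^2\neq1$ when
$P\neq0$. To obtain the value $1$ at $0$ instead, take $\Psi(z)/\Psi(\mu^2z)$
for a general $\mu\in k^*$.
\end{proof}

We describe the next construction for the variable $x$; it will be used for
$y$ as well. Fix finitely many distinct squares $P_l\in k$, called
\emph{registers}, and finitely many multipliers, called \emph{modes}, one of
which is the constant $1$. The register $l$ is \emph{asleep} in the mode
$\Psi$ if $P_l$ is a pole of $\Psi$, and \emph{awake} otherwise. The zeros and
poles of modes, other than the registers, are called \emph{auxiliary values}.
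We require:
\begin{itemize}
\item[(M)] No mode vanishes at a register. The auxiliary values are nonzero,
and none of them is a zero of one mode and a pole of another. Every mode
$\neq1$ has an auxiliary zero and an auxiliary pole which are \emph{private},
i.e., are not zeros or poles of any other mode.
\end{itemize}
We place a disc $D_q$ at each $q\in k$ such that $q^2$ is a register or an
auxiliary value. If $q^2=P_l$, put $a:=1$ when $q\neq0$, $a:=2$ when $q=0$,
and
\begin{equation}\label{eq:reg}
D_q:=u_l\,\xi^{-a}+a\,\frac{r_l}{u_l}\,\xi^{a-1}+\xi^aO_q .
\end{equation}
If $q^2$ is auxiliary, put $m:=1$ when it is a pole, $m:=-1$ when it is a
zero, and
\begin{equation}\label{eq:aux}
D_q:=\xi^{-3}+w_q\,\xi^{-2}+u\,(3\xi^{-1}-w_q)+\xi^mO_q .
\end{equation}
The $w_q\in k$ are constants to be chosen. The remaining symbols are specified
as follows.
\begin{itemize}
\item For the variable $x$, there is a single register, $P=1$. In
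\eqref{eq:reg}, the pair $(u_l,r_l)$ is a pair of variables $(u,s)$, and $u$
is the same variable in \eqref{eq:aux}.
\item For the variable $y$, the registers are $P_0=0,P_1,\ldots,P_N$, where
$N\geq2$. In \eqref{eq:reg}, the $r_l$ are variables and the $u_l\in k^*$ are
constants. In \eqref{eq:aux}, $u$ is replaced with $0$.
\end{itemize}
Thus our base is $V:=\{(u,s,r_0,\ldots,r_N)\mid u\neq0\}$.

Let $\Psi$ be a mode and $\psi(x):=\Psi(x^2)$. If $q$ is a zero or a pole of
$\psi$, then $\psi D_q$ is a coset of $O_q$, and so has a well-defined polar
part. Let $\varphi$ be minus the sum of these polar parts, and
\[ \sigma_\Psi(x,y):=(x,\psi y+\varphi). \]
This is a move, and it involves $r_l$ only for the registers $l$ that are
asleep. Define $D_q^\Psi$ by
\begin{equation}\label{eq:pair}
\sigma_\Psi\{O_q,D_q\}=\{O_q,D_q^\Psi\}.
\end{equation}
Explicitly, if $\psi$ is a unit at $q$, then $\sigma_\Psi$ fixes $O_q$, and
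$D_q^\Psi=\sigma_\Psi(D_q)$ has the type $(a,m)$ of $D_q$. Otherwise
$\sigma_\Psi(D_q)=O_q$, and $D_q^\Psi=\sigma_\Psi(O_q)$ has type $(a+m,-m)$,
which is one of $(2,-1)$, $(4,-2)$, $(4,-1)$, $(2,1)$. Hence
\begin{equation}\label{eq:inert}
\text{every } D_q^\Psi \text{ has a type } (a,m) \text{ with } m<a,
\text{ except at the awake registers.}
\end{equation}

Denote by $(c_\Psi,d_\Psi)$ the signal of $\sigma_\Psi$, and by $R_l$ the
residue of $\Psi$ at $P_l$. The part of $\varphi$ that involves $r_l$ is
$-R_lr_l/(u_l(x^2-P_l))$ if $P_l\neq0$, and $-2R_0r_0/(u_0x)$ for the register
$P_0=0$. Therefore
\begin{equation}\label{eq:signal}
c_\Psi=c^0_\Psi-2R_0\frac{r_0}{u_0},\qquad
d_\Psi=d^0_\Psi-\sum_{P_l\neq0}R_l\frac{r_l}{u_l}.
\end{equation}
For the variable $y$, the terms $c^0_\Psi,d^0_\Psi$ are constants. For the
variable $x$, they are affine functions of $u$, and there is no term in $R_0$.

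\begin{lemma}\label{lem:tune}
The constants $w_q$ may be chosen so that, for every mode $\Psi\neq1$, we have
$c^0_\Psi=0$ and $d^0_\Psi$ is a prescribed element of $k$.
\end{lemma}

\begin{proof}
Adding $b/(x-q)+b'/(x+q)$ to $\varphi$ adds $(b+b',\,q(b-b'))$ to the signal.
For $q\neq0$, this is an arbitrary pair. Put $w_q=0$, except over one private
pole and one private zero of each mode; these constants affect that mode only.
If $q^2$ is the private pole, then $w_q$ contributes
$w_q\Res_q(\psi)/(x-q)$ to the coefficient of $u$ in $\varphi$. So we may
choose $w_{\pm q}$ to make $c^0_\Psi,d^0_\Psi$ independent of $u$; this step
is void for the variable $y$. If $q^2$ is the private zero, then $w_q$
contributes just $-w_q\psi'(q)/(x-q)$ to $\varphi$. So we may then give
$c^0_\Psi,d^0_\Psi$ any constant values.
\end{proof}

From now on, $c^0_\Psi=0$ for all modes. In particular, $c_\Psi=0$ for all
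modes of the variable $x$. For any mode $\Psi$, let $v_\Psi$ be the vector
with coordinates $\Psi(P_l)^{-2}$; these vanish exactly at the sleeping
registers. For the variable $x$, this vector is a scalar.

Given modes $\Psi$ for $x$ and $\Theta$ for $y$, let
$\Sigma^{\Psi,\Theta}\to V$ be the family associated with the vertical discs
$D_q^\Psi$ and the horizontal discs $D_q^\Theta$.

\begin{lemma}\label{lem:change}
There are isomorphisms of families, preserving $o$, as follows.
\begin{enumerate}
\item[{\rm (i)}] $\Sigma^{\Psi,\Theta}\to\Sigma^{\Psi',\Theta}$, covering the
map $r\mapsto r+(d_{\Psi'}-d_\Psi)\,v_\Theta$.
\item[{\rm (ii)}] $\Sigma^{\Psi,\Theta}\to\Sigma^{\Psi,\Theta'}$, covering the
map
\[ u\mapsto u+c_{\Theta'}-c_\Theta,\qquad
s\mapsto s+(d_{\Theta'}-d_\Theta)\,v_\Psi, \]
provided that $c_\Theta=c_{\Theta'}$ or $\Psi=1$. Here we restrict to the open
set where the new value of $u$ is nonzero, and to its image.
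\end{enumerate}
The coordinates that are not displayed are unchanged.
\end{lemma}

\begin{proof}
(i) Let $g$ be the displayed map. We apply Lemma \ref{lem:transport} to
$\sigma:=\sigma_{\Psi'}\sigma_\Psi^{-1}$, the family $\Sigma^{\Psi,\Theta}$,
and the pull-back of $\Sigma^{\Psi',\Theta}$ by $g$. The vertical discs do not
involve $r$, so the condition on them follows from \eqref{eq:pair}.

The signal of $\sigma$ is $(0,d)$, where $d:=d_{\Psi'}-d_\Psi$. Since $g$ does
not change $r_l$ when $l$ is asleep in $\Theta$, it does not change the move
$\sigma_\Theta$. Hence it changes $D_q^\Theta$ only at the awake registers.
The same holds for $\sigma$, by \eqref{eq:inert} and Lemma \ref{lem:response}
(i). At an awake register $l$, the disc $D_q^\Theta$ has type $(a,a)$ and
leading coefficient $\Theta(P_l)u_l$. By \eqref{eq:reg}, pulling back by $g$
adds
\[ \Theta(P_l)\cdot\frac{a\,d\,\Theta(P_l)^{-2}}{u_l}
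=\frac{ad}{\Theta(P_l)u_l} \]
to its coefficient of order $a-1$. By Lemma \ref{lem:response} (i), this is
also the effect of $\sigma$.

(ii) If $c_\Theta=c_{\Theta'}$, the argument is the same with $x$ and $y$
exchanged. If $\Psi=1$, the vertical discs are the $D_q$, and we need the
effect on them of a signal $(c,d)$. At the register, it is given by Lemma
\ref{lem:response} (iii). For the series $f$ in \eqref{eq:aux}, we have
$-f'/f\equiv3\xi^{-1}-w_q$ modulo $\xi$. So by Lemma \ref{lem:response} (ii),
the effect is again to replace $u$ with $u+c$.
\end{proof}

\subsection{Lifting shears of the base}
\label{subsec:shears}

We now choose the modes other than $1$. For the variable $x$, we take a mode
$\Psi_0$ in which the register is awake and $v:=v_{\Psi_0}\neq1$, and a mode
$\Psi_1$ in which it is asleep. For the variable $y$, denote by
$e_0,\ldots,e_N$ the coordinate vectors. We take:
\begin{enumerate}
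\item[(a)] a mode $\Theta_\emptyset$ in which no register is asleep and, for
$1\leq j\leq N$, a mode $\Theta_j$ in which only $j$ is asleep;
\item[(b)] for $0\leq l\leq N$, two modes $\Lambda_l,\Lambda_l'$ in which $0$
is awake, such that $l$ is awake in $\Lambda_l'$ and
$v_{\Lambda_l}-v_{\Lambda'_l}\in k^*e_l$;
\item[(c)] two modes $\Lambda_*,\Lambda_*'$ having a pole at $P_0=0$ with the
same residue, such that $1$ is awake in $\Lambda'_*$ and
$v_{\Lambda_*}-v_{\Lambda'_*}\in k^*e_1$.
\end{enumerate}
These are products of multipliers from Lemma \ref{lem:mult}, chosen one after
the other with new auxiliary values each time. A single factor suffices for
$\Psi_0$, $\Psi_1$ and (a). In (b) with $l\geq1$, we use factors equal to $1$
at $0$: for $\Lambda_l$, one factor with a pole at each of $P_1,\ldots,P_N$,
and for $\Lambda'_l$, one with a pole at each of them except $P_l$. For $l=0$,
both modes have poles at $P_1,\ldots,P_N$, and
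$\Lambda_0(0)=1\neq\Lambda'_0(0)^2$. For (c), we build a new pair as for
$l=1$, and multiply both modes by a common multiplier with a pole at $0$.
Condition (M) holds by construction.

In Lemma \ref{lem:tune}, we prescribe $d^0_{\Theta_\emptyset}=(1-v)^{-1}$, and
$d^0=0$ for all other modes. Then $d_{\Psi_0}=0$ and $d_{\Psi_1}=\kappa s/u$,
where $\kappa\in k^*$.

Let $\Sigma\to\bA^{N+1}$ be the restriction of $\Sigma^{1,1}$ to
$\{u=1,\ s=0\}$. We say that an automorphism of an open subset of the base of
a family \emph{lifts}, if it is covered by an automorphism of the family over
that subset which preserves $o$.

\begin{lemma}\label{lem:shear}
Let $\gamma_1,\ldots,\gamma_N\in k^*$. For suitable constants $u_l$ and
coordinates $t_l\in k^*r_l$, the following maps lift to $\Sigma$:
\begin{gather}
t_l\mapsto t_l+1,\qquad t_l\mapsto t_l+\gamma_jt_j
\qquad(0\leq l\leq N,\ 1\leq j\leq N,\ j\neq l),\label{eq:lin}\\
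t_1\mapsto t_1+\frac{\epsilon\,t_2}{1+t_0}\quad\text{over }\{t_0\neq-1\},
\text{ for some }\epsilon\in k^*.\label{eq:div}
\end{gather}
\end{lemma}

\begin{proof}
We compose the isomorphisms of Lemma \ref{lem:change} along loops of pairs of
modes, starting from $u=1$. For $\Theta$ as in (a), the loop
\[ (1,1)\to(1,\Theta)\to(\Psi_0,\Theta)\to(\Psi_0,1)\to(1,1) \]
covers $s\mapsto s+(1-v)d_\Theta$. By \eqref{eq:signal}, the map
$H:s\mapsto s+h$ therefore lifts for $h=1$ and for $h=\beta_jr_j$, where
$\beta_j:=-(1-v)\Res_{P_j}(\Theta_j)/u_j\neq0$.

Next, let $(\Lambda,\Lambda')$ be a pair in (b), or the pair in (c) with
$l:=1$. Then $c_\Lambda=c_{\Lambda'}=:c$. This function is $0$ in case (b),
and a nonzero multiple of $r_0/u_0$ in case (c). So we may run the loop
\[ (1,1)\to(1,\Lambda)\to(\Psi_1,\Lambda)\to(\Psi_1,\Lambda')
\to(1,\Lambda')\to(1,1). \]
The first step changes $(1,s)$ to $(1+c,s_1)$, where $s_1:=s+d_\Lambda(r)$.
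The second step adds $\kappa s_1v_\Lambda/(1+c)$ to $r$. The third one changes
nothing, as $v_{\Psi_1}=0$. The fourth one subtracts
$\kappa s_1v_{\Lambda'}/(1+c)$ from $r$. Only $r_l$ has changed in the
process, and neither $c$ nor $d_{\Lambda'}$ involves $r_l$. So the last step
restores $u=1$, and the loop covers
\[ T:\quad r_l\mapsto r_l+\alpha\,\frac{s+d_\Lambda(r)}{1+c},\qquad
s\mapsto s+d_\Lambda(r)-d_{\Lambda'}(r), \]
where $\alpha\in k^*$ is defined by
$\kappa(v_\Lambda-v_{\Lambda'})=\alpha e_l$. If $h$ does not involve $r_l$,
then $THT^{-1}$ adds $h$ to $s$ and $\alpha h/(1+c)$ to $r_l$. Hence
\[ THT^{-1}H^{-1}:\quad r_l\mapsto r_l+\frac{\alpha h}{1+c} \]
lifts. This map preserves $\{s=0\}$.

Let $\alpha_l$ be the constant $\alpha$ for the pair
$(\Lambda_l,\Lambda'_l)$, and put $t_l:=r_l/\alpha_l$. The $\alpha_l$ depend
only on the modes. So we may choose $u_1,\ldots,u_N$ such that
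$\alpha_j\beta_j=\gamma_j$, and $u_0$ such that $c=t_0$ in case (c); the $w_q$
are chosen afterwards. Then (b) yields \eqref{eq:lin}, and (c) with
$h=\beta_2r_2$ yields \eqref{eq:div}.
\end{proof}

Fix $M\geq4$. Take $\gamma_1=\cdots=\gamma_M=1$, and let
$\gamma_{M+1},\ldots,\gamma_N$ be nonzero generators of the field $k$. They
generate a ring $R$ with fraction field $k$. Let $\bA^M\subset\bA^{N+1}$ be
the subspace where all coordinates but $t_1,\ldots,t_M$ vanish.

\begin{lemma}\label{lem:sl}
The following maps lift to the restriction of $\Sigma$ to $\bA^M$: the
translations $t_i\mapsto t_i+1$, the elements of $\SL_M(k)$, and, for distinct
$i,j,l$, the maps $t_i\mapsto t_i+t_j/t_l$ over $\{t_l\neq0\}$.
\end{lemma}

\begin{proof}
Write $e_{lj}(b)$ for $t_l\mapsto t_l+bt_j$. For distinct indices, we have
\begin{equation}\label{eq:steinberg}
[e_{li}(b),e_{ij}(b')]=e_{lj}(bb'),
\end{equation}
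where $[g,h]:=ghg^{-1}h^{-1}$. Let $0\leq l\leq M$ and $1\leq j\leq M$ with
$l\neq j$. By \eqref{eq:lin} and \eqref{eq:steinberg}, the maps
$e_{lj}(\gamma_i)$ lift to $\Sigma$ for all $i$, and hence so do the
$e_{lj}(b)$ for all $b\in R$. Taking the commutator with $t_j\mapsto t_j+1$,
we see that $t_0\mapsto t_0+b$ lifts as well.

Conjugate \eqref{eq:div} by $t_0\mapsto t_0+b-1$, where
$b\in R\setminus\{0\}$, and restrict to $\bA^M$. This shows that
$e_{12}(\epsilon/b)$ lifts over $\bA^M$. By \eqref{eq:steinberg}, so does
$e_{13}(\epsilon b'/b)$ for any $b'\in R$, and the coefficient $\epsilon b'/b$
runs over $k$. Conjugating by signed permutation matrices that are products of
the $e_{ij}(\pm1)$, we get all elementary matrices, and hence $\SL_M(k)$.

Conjugating \eqref{eq:div} by $t_0\mapsto t_0+t_3-1$ instead, we get
$t_1\mapsto t_1+\epsilon t_2/t_3$. Its conjugates by monomial matrices in
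$\SL_M(k)$ include the remaining maps, since $M\geq4$.
\end{proof}

\subsection{Completion of the proof}
\label{subsec:end}

Take $M:=2n+3$ and write $\bA^M=\bA^n\times\bA^n\times\bA^3$. Let $\cS$ be the
restriction of $\Sigma$ to $\bA^n\times0\times0$. Assertion (ii) follows from
Lemma \ref{lem:sl}, since every element of $\GL_n(k)$ is the restriction of an
element of $\SL_M(k)$.

In the blow-up of the disc \eqref{eq:reg} with $a=1$, only the last centre
depends on $r_l$. It is the point with coordinate $-r_l/u_l^3$ on the previous
exceptional line. Thus, there is a fixed surface $S_*$, obtained from
$\bP^1\times\bP^1$ by successive blow-ups of $k$-rational points, such that
$S_t$ is the blow-up of $S_*$ at $2n$ points lying on $2n$ disjoint lines. The
coordinates of these points are nonzero multiples of $t_1,\ldots,t_n$, each
occurring twice. The centres of $S_*\to\bP^1\times\bP^1$ have at least three
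distinct $x$-coordinates and three distinct $y$-coordinates. So $S_*$ and the
$S_t$ have no nonzero vector field.

Let $\pi:S_0\to S_*$ be the blow-up, with centres $z_1,\ldots,z_{2n}$. We have
$R^1\pi_*T_{S_0}=0$ and an exact sequence
\[ 0\longrightarrow\pi_*T_{S_0}\longrightarrow T_{S_*}\longrightarrow
\bigoplus_iT_{z_i}S_*\longrightarrow0. \]
Up to sign, the connecting map
$\bigoplus_iT_{z_i}S_*\to H^1(S_0,T_{S_0})$ sends a displacement of the
centres to its Kodaira--Spencer class. It is injective since
$H^0(S_*,T_{S_*})=0$. This proves (iii).

We turn to (i). For points of $\Omega^M$, write $\sim$ if the fibres of
$\Sigma$ are isomorphic. The following argument is borrowed from reversible
computation with few registers \cite{Bennett,BC}. Fix $t\in\Omega^n$, and
consider the set of those $\beta\in\Omega$ such that
\[ (t,b,w)\sim(t,b,e_{ij}(\beta)w)\quad\text{for all }b\in\Omega^n,\
w\in\Omega^3\text{ and distinct }i,j\in\{1,2,3\}. \]
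This set is a ring by \eqref{eq:steinberg}. By Lemma \ref{lem:sl}, it contains
$k$ and the inverses of the nonzero coordinates of $t$. So every
$\beta\in k(t)$ is a quotient $\beta_1/\beta_2$ of two of its elements. For
any coordinate vector $e_i$ of $\Omega^n$, we obtain
\[ (t,b,0)\sim(t,b,(1,0,0))\sim(t,b,(1,\beta_1,\beta_2))
\sim(t,b+\beta e_i,(1,\beta_1,\beta_2))\sim(t,b+\beta e_i,0). \]
Hence $(t,0,0)\sim(t,b,0)$ for all $b\in k(t)^n$. If $k(t)=k(t')$, it follows
that
\[ (t,0,0)\sim(t,t',0)\sim(t',t,0)\sim(t',0,0), \]
where the middle step uses an element of $\SL_M(k)$. So $S_t\cong S_{t'}$.

Conversely, assume that $S_t\cong S_{t'}$ over $\Omega$, and put $L:=k(t)$.
The surface $S_t$ is obtained by blowing up $L$-rational points, so all its
line bundles are defined over $L$. A curve of negative self-intersection is
the only effective divisor in its class, and hence is defined over $L$ too.
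Therefore, any birational morphism over $L$ from $S_t$ to a smooth surface
contracts its exceptional curves to $L$-rational points.

Consider the composition
$g:S_t\cong S_{t'}\to S_*\to\bP^1\times\bP^1$. Its two components are given by
complete linear systems. Thus $g=hg_0$, where $g_0$ is defined over $L$ and
$h\in\PGL_2(\Omega)^2$. Now $h$ sends the images of the exceptional curves of
$g_0$ onto the centres of $S_*\to\bP^1\times\bP^1$. So each component of $h$
sends three distinct $L$-rational points to $L$-rational points. Hence $h$ and
$g$ are defined over $L$, and so is the birational morphism
$S_t\cong S_{t'}\to S_*$. Its $2n$ centres are then $L$-rational, that is,
$t'\in L^n$. By symmetry, $k(t)=k(t')$. \qed

\section{Proofs of the statements about automorphism groups}
\label{sec:aut}

\subsection{Proof of Corollary \ref{cor:pgl}}
\label{subsec:pgl}

The corollary follows from the next lemma, applied with $s=1$ to a free group
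that maps onto $\GL_n(k)$.

\begin{lemma}\label{lem:bundle}
Let $\Phi$ be a free group, and $U_1,\ldots,U_s$ nonzero finite-dimensional
representations of $\Phi$ over $k$. There exists a smooth projective rational
variety $B$ with discrete automorphism group, equipped with an action of
$\Phi^s$ and an equivariant closed immersion
$\bP(U_1\otimes\cdots\otimes U_s)\to B$ of codimension $\geq2$. If $s=1$, then
$\dim(B)=\dim(U_1)+3$.
\end{lemma}

\begin{proof}
First consider one representation $U$, of dimension $n$. Identify $U$ with the
cotangent space of $\bA^n$ at $0$, and let $\cS\to\bA^n$ be as in Theorem
\ref{thm:family}. Since $\Phi$ is free, its action on $\bA^n$ lifts to an
action on $\cS$ that preserves $o$. So $\Phi$ acts on $S:=S_0$ with a fixed
$k$-rational point, and on the exact sequence
\[ 0\longrightarrow U\otimes\cO_S\longrightarrow\cE\longrightarrow
\Omega^1_S\longrightarrow0,\qquad\cE:=\Omega^1_{\cS}|_S. \]

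We claim that $\End(\cE)=k$. As $H^0(S,\Omega^1_S)=0$, we have
$H^0(S,\cE)=U$. So any endomorphism $\phi$ of $\cE$ induces endomorphisms of
$U$ and of $\Omega^1_S$. The latter is a scalar: indeed, $S$ has a birational
morphism to $\bP^2$, and an endomorphism of the simple bundle
$\Omega^1_{\bP^2}$ defined outside a finite set extends to $\bP^2$.
Subtracting this scalar, we may assume that $\phi$ maps $\cE$ to
$U\otimes\cO_S$. Then $\phi|_U$ kills the extension class in
$U\otimes H^1(S,T_S)$. That class is the Kodaira--Spencer map, which is
injective; hence $\phi|_U=0$. So $\phi$ comes from
$\mathrm{Hom}(\Omega^1_S,U\otimes\cO_S)=U\otimes H^0(S,T_S)=0$. This proves
the claim.

In general, let $S$ be the product of the surfaces associated with the $U_i$,
and $\cE$ the external tensor product of the corresponding bundles. By the
K\"unneth formula, $\End(\cE)=k$ and $H^0(S,T_S)=0=H^1(S,\cO_S)$. Put
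$B:=\bP(\cE)$. Its vector fields are tangent to the fibres of $B\to S$, and so
form the space $H^0(S,\mathcal{E}nd(\cE)/\cO_S)=\End(\cE)/k=0$. The fibre over
the fixed point contains $\bP(U_1\otimes\cdots\otimes U_s)$.
\end{proof}

We shall tie this action to an action of an algebraic group by blowing up an
incidence variety. Blow-ups in a product are used for a similar purpose in
\cite{Brion,Lesieutre}.

\begin{lemma}\label{lem:incidence}
Let $B$ be a smooth projective variety with discrete automorphism group,
containing $\bP(U)$ in codimension $\geq2$, where $\dim(U)\geq2$. Let $Y$ be a
smooth projective variety, and $f:Y\to\bP(U^*)$ a generically unramified
morphism. Denote by $X$ the blow-up of $B\times Y$ along
\[ Z:=\{(h,y)\in\bP(U)\times Y\mid\langle h,f(y)\rangle=0\}. \]
Then $X$ is smooth and projective, with discrete automorphism group. Moreover,
let $g_B$ be an automorphism of $B_{\bar k}$ that acts on $\bP(U)$ by some
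$g\in\PGL(U)(\bar k)$, and $g_Y$ an automorphism of $Y_{\bar k}$ such that
$fg_Y=gf$ for the dual action of $g$. Then $(g_B,g_Y)$ lifts to $X_{\bar k}$.
\end{lemma}

\begin{proof}
The centre $Z$ is a projective bundle over $Y$, so that $X$ is smooth. The
last assertion holds since $(g_B,g_Y)$ preserves $Z$.

The normal bundle of the exceptional divisor has no nonzero section. So a
vector field on $X$ is tangent to that divisor, and descends to a vector field
on $B\times Y$ tangent to $Z$. As $H^0(B,T_B)=0$, it comes from a vector field
$\theta$ on $Y$. Tangency to $Z$ means that $df(\theta_y)$ is tangent to every
hyperplane through $f(y)$, for all $y$. Thus $df(\theta)=0$, and hence
$\theta=0$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:field} and of Proposition
\ref{prop:sharp}}
\label{subsec:field}

Choose a free group $\Phi$ and a surjective homomorphism $\rho:\Phi\to k^*$.
Let $U$ be a two-dimensional representation such that $\gamma\in\Phi$ acts on
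$\bP(U^*)=\bP^1$ by multiplication by $\rho(\gamma)$. Take $B$ as in Lemma
\ref{lem:bundle}, $Y:=\bP^1$, and $f(y):=y^m$. Lemma \ref{lem:incidence}
yields a rational variety $X$ of dimension $6$ with discrete automorphism
group.

Let $\alpha\in\bar k^*$ with $\alpha^m\in k$, and choose $\gamma\in\Phi$ with
$\rho(\gamma)=\alpha^m$. Then $(\gamma,\ y\mapsto\alpha y)$ lifts to an
automorphism of $X_{\bar k}$, and any extension of $k$ over which it is
defined contains $\alpha$. This proves the first assertion of Theorem
\ref{thm:field}.

Now let $k=\bQ$, and suppose that $X_{\bC}$ has a model over a finitely
generated field $L\subset\bC$ over which all automorphisms are defined. After
a finitely generated extension of $L$, this model is $X_L$. Then $L$ contains
the $m$-th roots of all rational numbers. This is impossible, since the
algebraic closure of $\bQ$ in $L$ is a number field. \qed

\medskip

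We now prove Proposition \ref{prop:sharp}. Put $\Gamma:=\Aut(X)(\bar k)$, and
let $K$ be the kernel of its action on $\NS(X_{\bar k})$. The group $K$ is
finite, since the stabilizer of an ample class is a group scheme of finite
type \cite[Lem.~4.4]{CS}. Also, $\NS(X_{\bar k})$ is finitely generated. After
a finite extension of $k$, we may thus assume that the Galois group acts
trivially on $K$ and on $\NS(X_{\bar k})$.

For $\sigma$ in the Galois group and $g\in\Gamma$, we then have
$c_\sigma(g):=\sigma(g)g^{-1}\in K$. Moreover, $c_\sigma(g)$ lies in the
centre $Z(K)$, since $\sigma(g)h\sigma(g)^{-1}=\sigma(ghg^{-1})=ghg^{-1}$ for
all $h\in K$. Finally, $c_{\sigma\tau}(g)=c_\tau(g)c_\sigma(g)$. So the Galois
group acts on $\Gamma$ through a subgroup of $Z(K)^\Gamma$, which is abelian
of finite exponent.

If $k$ is finite, its Galois group is procyclic, so the splitting field is a
finite field $\bF_q$. Then $\Gamma$ acts on each finite set $X(\bF_{q^i})$,
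and faithfully on their union. Hence $\Gamma$ is residually finite. \qed

\subsection{Proof of Theorem \ref{thm:rf}}
\label{subsec:rf}

In this subsection, $k=\bF_p(t)$. Let $G\subset\GL_5$ be the algebraic group
of matrices
\[ g=\begin{pmatrix}
1&b&b^p&*&*\\
0&\nu&0&*&*\\
0&0&\nu^p&*&*\\
0&0&0&\mu&*\\
0&0&0&0&1
\end{pmatrix},\qquad\mu\nu\neq0. \]
It acts on $Q:=\bG_a^2$ by $g\cdot(\alpha,\beta):=(\nu\alpha,\ \beta+b\alpha)$.
With $E_{ij}$ denoting the matrix units, define a homomorphism
\[ \partial:Q\longrightarrow G,\qquad
(\alpha,\beta)\longmapsto1+(\beta^p-\beta)E_{15}-\alpha E_{25}+\alpha^pE_{35}.
\]
Conjugation by $g$ multiplies the last column of $\partial(\alpha,\beta)-1$ by
$g$. This gives $g\,\partial(n)g^{-1}=\partial(g\cdot n)$ for all $n\in Q$. So
we obtain a homomorphism of algebraic groups
\[ \pi=(\pi_1,\pi_2):H:=Q\rtimes G\longrightarrow G\times G,\qquad
(n,g)\longmapsto(\partial(n)g,\ g). \]
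Its scheme-theoretic kernel is the constant central subgroup $C$ of order $p$
generated by $z:=(0,1)\in Q$.

Choose a free group $\Phi$ and a surjective homomorphism $\rho:\Phi\to G(k)$,
and put
\[ \Gamma:=\{(\gamma_1,\gamma_2,h)\in\Phi\times\Phi\times H(k)\mid
\rho(\gamma_1)=\pi_1(h),\ \rho(\gamma_2)=\pi_2(h)\}. \]
We view $z$ as the central element $(1,1,z)$ of $\Gamma$.

\begin{lemma}\label{lem:deep}
We have $z\in[\Gamma',\Gamma']$ for every normal subgroup $\Gamma'$ of finite
index in $\Gamma$.
\end{lemma}

\begin{proof}
Consider the three additive one-parameter subgroups of $G$
\[ a_1(b):=1+bE_{12}+b^pE_{13},\quad a_2(b):=1+b(E_{34}-E_{24}),\quad
a_3(b):=1+bE_{45}. \]
Each of them is normalized by a group of diagonal matrices isomorphic to
$k^*$, which acts on $b$ by all nonzero scalars. Let $G'$ be a normal subgroup
of finite index in $G(k)$. As $k$ is infinite, $G'$ meets $a_i(k)$
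nontrivially, and so contains it. Also, $G'$ contains a diagonal matrix acting
on $a_i(k)$ by a scalar $\neq1$. Hence $a_i(k)\subset[G',G']$.

Embed $\Phi$ in $\Gamma$ by
$\delta(\gamma):=(\gamma,\gamma,(0,\rho(\gamma)))$. Apply the above to
$G':=\rho(\delta^{-1}(\Gamma'))$. We find $f_1,f_2,f_3\in\Phi$ such that
\[ \rho(f_i)=a_i:=a_i(1),\qquad\delta(f_i)\in[\Gamma',\Gamma']. \]
Putting $n_0:=(1,0)\in Q$, a direct computation gives
\[ [a_1,a_2]=[a_3,a_1]=1,\qquad[a_2,a_3]=\partial(n_0),\qquad
a_1\cdot n_0=n_0+z. \]

For $\gamma\in\Phi$ and $n\in Q(k)$ with $\rho(\gamma)=\partial(n)$, write
$\langle\gamma,n\rangle:=(\gamma,1,(n,1))\in\Gamma$. These elements multiply
componentwise, and
\[ [\langle\gamma,n\rangle,\delta(f)]
=\langle[\gamma,f],\ n-\rho(f)\cdot n\rangle\qquad(f\in\Phi). \]
Put $c_{12}:=\langle[f_1,f_2],0\rangle$,
$c_{23}:=\langle[f_2,f_3],n_0\rangle$, $c_{31}:=\langle[f_3,f_1],0\rangle$,
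and
\[ w:=[c_{12},\delta(f_2f_3f_2^{-1})]\;[c_{23},\delta(f_3f_1f_3^{-1})]\;
[c_{31},\delta(f_1f_2f_1^{-1})]. \]
Each factor lies in $[\Gamma',\Gamma']$, as this subgroup is normal in
$\Gamma$ and contains the $\delta(f_i)$. The component of $w$ in $\Phi$ is $1$
by the Hall--Witt identity. Its component in $Q$ is
$n_0-a_1\cdot n_0=-z$. Thus $w=z^{-1}$ in $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:nonlinear}
Every finite-dimensional representation of $\Gamma$ over a field of
characteristic $0$ is trivial on $z$.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. Choose a normal subgroup
$\Gamma'$ of finite index whose image has connected Zariski closure; it
contains $z$ by Lemma \ref{lem:deep}. Let $\mathbf R$ be the quotient of this
closure by its unipotent radical, and $\theta:\Gamma'\to\mathbf R$ the
resulting homomorphism. As $z$ has finite order, it suffices to show that
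$\theta(z)=1$.

Let $K_1,K_2$ be the kernels of the two projections $\Gamma'\to\Phi$. Then
$[K_1,K_2]\subset K_1\cap K_2=\langle z\rangle$, and $\theta(z)$ is central in
$\mathbf R$. In each simple factor of the adjoint group of $\mathbf R$, the
closures of the images of $K_1$ and $K_2$ are therefore commuting normal
subgroups. So one of them is trivial. Thus the map from $\Gamma'$ to that
simple factor factors through one of the two projections, whose images are
free groups. Hence it lifts to a homomorphism to the simply connected cover,
which is trivial on $z$.

Multiplying these lifts, we get a homomorphism $\theta':\Gamma'\to\mathbf R$
which agrees with $\theta$ modulo the centre and satisfies $\theta'(z)=1$.
Then $\gamma\mapsto\theta(\gamma)\theta'(\gamma)^{-1}$ is a homomorphism to
the centre of $\mathbf R$. It is trivial on $z$ by Lemma \ref{lem:deep}.
\end{proof}

It remains to let $\Gamma$ act on a variety. Choose a representation $W$ of
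$H$ such that $H$ acts faithfully on $Y:=\bP(W)$. For a suitable $d$, the
space of invariants $U_0:=(\mathrm{Sym}^dW^*)^C$ defines an $H$-equivariant
morphism $Y\to\bP(U_0^*)$, which is the quotient by $C$ followed by a closed
immersion. It is generically unramified, since $C$ is a constant group acting
faithfully.

Now $U_0$ is a representation of $H/C$, a closed subgroup of $G\times G$. It
embeds in a sum of copies of $\cO(H/C)$, which is a quotient of
$\cO(G)\otimes\cO(G)$. Hence there are finite-dimensional representations
$U_1,U_2$ of $G$ such that $U_0$ is a quotient of an $H$-submodule
$U\subset U_1\otimes U_2$. We obtain a generically unramified $H$-equivariant
morphism $f:Y\to\bP(U_0^*)\subset\bP(U^*)$.

View $U_1,U_2$ as representations of $\Phi$ via $\rho$, and let $B$ be as in
Lemma \ref{lem:bundle}. Then $\Gamma$ acts on $B$ via $\Phi\times\Phi$, and on
$Y$ via $H(k)$. By the definition of $\Gamma$, its action on
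$\bP(U_1\otimes U_2)\subset B$ is the one given by $H(k)$. So Lemma
\ref{lem:incidence} yields a smooth projective variety $X_1$ with discrete
automorphism group, and a homomorphism $\Gamma\to\Aut(X_1)(k)$. The image of
$z$ has order $p$, since $z$ acts nontrivially on $Y$.

Finally, let $E$ be an elliptic curve over $k$, and $X_2$ the blow-up of $E^3$
at the origin. Then $X_2$ has discrete automorphism group, containing
$\SL_3(\bZ)$. Put $X:=X_1\times X_2$. Assertion (i) follows from Lemma
\ref{lem:deep}, and (ii) for fields of characteristic $0$ follows from Lemma
\ref{lem:nonlinear}.

In positive characteristic, a solvable linear group has a subgroup of finite
index whose derived subgroup is unipotent, and hence torsion. The group of
upper unitriangular matrices in $\SL_3(\bZ)$ has no such subgroup. This
completes the proof of (ii), and of the theorem. \qed

\begin{remark}\label{rem:rat}
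The factor $X_2$ only serves to exclude representations in positive
characteristic. The variety $X_1$ is rational, and its automorphism group is
already neither residually finite nor virtually torsion-free. By \cite{BL},
all finitely generated subgroups of this group are residually finite, and the
group itself does not embed in any finitely generated group of automorphisms
of a variety.
\end{remark}

\end{document}
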